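# Aspect-Ratio Scaling in Ising Spin Glasses: A Proof of Boundary-Condition Independence in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the interface energy of a long Gaussian Ising spin glass, of length $L$ and width $M$, is asymptotically exponential with mean $G(M)/L$. The amplitude $G(M)$ is the same for the three standard ways of forcing the interface. The stiffness exponent defined by aspect-ratio scaling therefore cannot depend on this choice, in any dimension. Our error bound is explicit in the width: if $G(M)$ grows at most as a power of $M$, a length polynomial in $M$ is enough.

---

For forty years the stiffness exponent $\theta$ has been measured by forcing an interface into a finite spin glass at zero temperature and following its energy, $E_{int}$, as the sample grows [1,2]. The interface can be forced in several ways, and on samples of accessible size they give different exponents. Carter, Bray and Moore (CBM) [3] proposed to remove the ambiguity by making the sample long. Their method, *aspect-ratio scaling* (ARS), rests on a scaling hypothesis supported by numerical data. Here we prove its central claim, find the full limiting distribution of $E_{int}$, and bound the error at finite length.

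We begin with the geometry. The Hamiltonian is $H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j$, with independent standard Gaussian couplings. A sample consists of layers $x=0,\dots,L$, with $L\ge3$. Each layer is a copy of a connected graph with $n$ sites and $m$ *transverse* bonds. Consecutive layers are joined site to site by a *column* of $n$ bonds. We put $w=n+m$. For a hypercubic lattice of width $M$, with periodic or free sides, $w\le dM^{d-1}$. The interface is forced in one of three ways.

(i) *Periodic-Antiperiodic* (**P-AP**): Layer $L$ is either a copy of layer $0$ or its reverse, and its transverse bonds are omitted. $E_{int}$ is the modulus of the difference of the two ground-state energies.

(ii) *Free-Antifree* (**F-AF**): Starting from the ground state with free ends, one keeps layer $0$, reverses layer $L$, and minimizes over the interior. $E_{int}$ is the rise in energy.

(iii) *Random-Antirandom* (**R-AR**): Both end layers are frozen, independently of the couplings, and their transverse bonds are omitted. $E_{int}$ is the modulus of the change in ground-state energy when one end is reversed.

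On squares, Hartmann and Young [4] found $\theta=-0.282(2)$ for **P-AP** but $-0.266(2)$ for **F-AF**, and conjectured that the difference is a finite-size effect. CBM argued that the disorder average obeys

$$
\langle E_{int}\rangle\simeq \frac{G(M)}{L},\qquad G(M)\sim M^{1+\theta},\qquad L\gg M, \tag{1}
$$

with one amplitude for all three prescriptions. They obtained $\theta=-0.282(3)$ in $d=2$, and Hartmann *et al.* [5] confirmed the picture for free sides. The most precise estimate we know, $\theta=-0.2793(3)$, is that of Khoshbakht and Weigel [6]. Long samples have recently been used in $d=3$ to compare the droplet and replica theories [7]. Rigorous work on interface energies has concentrated on bounds for their variance [8,9]. We know of no proof of the first relation in (1) for general width.

Two questions are left open. (i) Does $L\langle E_{int}\rangle$ have a finite, nonzero limit that is the same for the three boundary conditions? (ii) How long must the sample be? The second question is the harder one. The usual route to one-dimensional behavior waits for a rare layer that decouples left from right, and the distance between such layers is at least exponential in $w$.

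Our answer is the following theorem. Throughout, $C$ denotes a positive numerical constant, which may change from line to line but depends on no parameter. *There is a number $G$, depending only on the cross-section, with*

$$
\sqrt{2\pi}\le G\le e^{Cw\ln 2w}, \tag{2}
$$

*such that for every $L$ and each of the three boundary conditions*

$$
\left|\frac1{L\langle E_{int}\rangle}-\frac1G\right|\le C\eta,\qquad \eta\equiv\frac{w^{3/2}}{L^{1/4}}, \tag{3}
$$

$$
\sup_{y\ge0}\left|{\rm Prob}\left(\frac{LE_{int}}{G}\ge y\right)-e^{-y}\right|\le CG\eta . \tag{4}
$$

*If the three boundary conditions are applied to the same couplings, then*

$$
{\rm Prob}(\text{the three interface energies are not all equal})\le \frac{e^{Cw\ln 2w}}{L}. \tag{5}
$$

Thus the function $G(M)$, from which ARS extracts $\theta$, exists and is common to the three prescriptions. Moreover, the limits of large $L$ and large $M$ can be taken together. Suppose that $G(M)=M^{1+\theta+o(1)}$ and that

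$$
L\ge M^z,\qquad z>6(d-1)+4(1+\theta). \tag{6}
$$

Then $G\eta\to0$, so $L\langle E_{int}\rangle/G(M)\to1$ for all three boundary conditions. The implication also runs backwards, because the right side of (3) does not contain $G$. If *one* boundary condition gives $L\langle E_{int}\rangle=M^{1+\theta+o(1)}$ along a sequence of samples obeying (6), then so do the other two, and so does $G(M)$.

The proof studies the probability that $E_{int}$ exceeds a threshold much larger than its typical value. We show that the logarithm of this probability is extensive in $L$, up to a boundary term polynomial in $w$. We then show that it is nearly linear in the threshold. This carries the insensitivity to the boundaries from rare samples down to typical ones, without any estimate on the decay of correlations.

We first put the three cases in a common form. Call a spin state *admissible* if layer $L$ equals plus or minus layer $0$ (**P-AP**), always (**F-AF**), or if each end layer is uniform (**R-AR**, after the frozen values are absorbed into the signs of the couplings). The *cut* of an admissible state is its set of bonds with antiparallel spins. Admissible states form a group under multiplication, so cuts are closed under symmetric difference. In each case the number $Z$ of cuts lies between $2^{nL-n}$ and $2^{nL+n}$.

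Fix a straight line $\Gamma$ of $L$ bonds from layer $0$ to layer $L$. A *wall* is a cut with an odd number of bonds in $\Gamma$ which, for **F-AF**, also has no transverse bond in an end layer. A nonempty cut is *minimal* if it contains no other nonempty cut. Every cut is a disjoint union of minimal cuts, and for a wall at least one of these is a wall.

Take the admissible state of lowest energy, and gauge transform the couplings so that all its spins point up. Write $J(B)=\sum_{e\in B}J_e$. The state with cut $B$ then has excitation energy $2J(B)$, so

$$
E_{int}=2X,\qquad X=\min_{\text{walls }W}J(W).
$$

For $t\ge0$ define

$$
K_t=\{J:\ J(B)\ge0\text{ for all cuts},\ \ J(W)\ge t\text{ for all walls}\}.
$$

It is enough to impose these conditions on minimal cuts. Increasing a coupling never leads out of $K_t$.

Let $\gamma$ be the standard Gaussian measure. The $Z$ gauge images of $K_0$ tile coupling space up to null sets. Hence the transformed couplings have the law $\gamma$ conditioned on $K_0$, and

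$$
e^{-\Phi(t)}\equiv{\rm Prob}(X\ge t)=\frac{\gamma(K_t)}{\gamma(K_0)}=Z\gamma(K_t). \tag{7}
$$

The moduli $|J_e|$ are gauge invariant, so they remain independent.

The set $\{(J,t):J\in K_t\}$ is convex. Prékopa's theorem [10] states that a marginal of a log-concave function is log-concave, and so $\Phi$ is convex. (Log-concavity of the couplings conditioned on the spins also enters recent work on Pei's theorem that the quenched free energy is concave in the variances; see [11].)

Let $v$ equal $t$ on a set $A$ of bonds and $0$ elsewhere. Jensen's inequality, applied to $\gamma(K_0+v)=\int_{K_0}e^{-v\cdot J-|v|^2/2}d\gamma$, gives

$$
\frac{\gamma(K_0+v)}{\gamma(K_0)}\ge e^{-|A|(t\sqrt{2/\pi}+t^2/2)}\ge e^{-t|A|}\qquad(t\le 1/3). \tag{8}
$$

For $A=\Gamma$ we have $K_0+v\subset K_t$. With $\rho=\Phi'(0+)$, it follows that

$$
\Phi(t)\ge\rho t\ \ (t\ge0),\qquad \Phi(t)\le L\left(t\sqrt{2/\pi}+t^2/2\right)\le Lt\ \ (t\le1/3). \tag{9}
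$$

The first main step is to show that there is a function $\varphi$, the same for the three boundary conditions, such that

$$
|\Phi(t)-L\varphi(t)|\le Cw^3\qquad(0\le t\le1/3). \tag{10}
$$

We trap $e^{-\Phi}$ between two sequences. For $L\ge1$, let $a_L=2^{nL}\gamma(K_t)$ for the **R-AR** sample of length $L$. For $L\ge0$, let $Q_L$ be the subset of the free sample's $K_0$ on which $J(B)\ge t$ for every state whose spins in layers $0$ and $L$, taken together, are not all equal. Put $q_L=2^{nL}\gamma(Q_L)$. We need four facts.

(i) An **R-AR** state of a segment of the sample can be continued uniformly to the left and right. It is then admissible for every boundary condition, and its cut is unchanged. Walls of the segment are walls of the whole sample. Dropping all other constraints gives

$$
a_{L+L'}\le a_La_{L'},\qquad e^{-\Phi(t)}\le2^na_L .
$$

(ii) Join a sample in $Q_L$ to one in $Q_{L'}$ by a column whose couplings are all at least $t$. Such a column has probability at least $4^{-n}$. Every cut of the joined sample is the sum of three nonnegative contributions. If its end spins are not all equal, then either the same is true of one of the two pieces, or the joining column is cut. The joined sample therefore lies in $Q_{L+L'+1}$, and

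$$
q_{L+L'+1}\ge2^{-n}q_Lq_{L'} .
$$

Applying (8) with $A$ equal to $\Gamma$ together with the transverse bonds of the end layers gives $q_L\ge e^{-Cw}2^{-L}$. Combining the two bounds,

$$
q_k\le e^{Cw}2^{L-k}q_L\qquad(0\le k\le L). \tag{11}
$$

(iii) Couplings in $Q_L$ satisfy the conditions of $K_t$ for both **F-AF** and **R-AR**. In particular $q_L\le a_L$. For **P-AP**, close a sample in $Q_{L-1}$ with a column of couplings at least $t$. An antiperiodic state with all spins equal in layers $0$ and $L-1$ cuts that column, so the closed sample lies in $K_t$. Using (11), we have in all three cases

$$
e^{-\Phi(t)}\ge e^{-Cw}q_{L-1}.
$$

(iv) Finally, $a_L\le e^{Cw^3}q_L$. Call a column *light* if $\sum|J_e|\le4n$ over its bonds, and *heavy* otherwise. By Markov's inequality a column is heavy with probability less than $1/5$. Define $a_k^*$ like $a_k$, with the added requirement that the first and last columns be light.

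Take such a sample and add the transverse bonds of its two end layers, each with coupling at least $8n+1$. The result lies in $Q_k$. Indeed, a state with uniform end layers is an **R-AR** state. Any other state cuts an added bond. Making its end layers uniform yields an **R-AR** cut and changes the weight of the remaining bonds by at most $8n$, so the original cut had weight at least $1$. The added couplings have probability at least $e^{-Cmn^2}$, whence $a_k^*\le e^{Cw^3}q_k$.

Now classify samples of length $L$ by the numbers $i$ and $j$ of consecutive heavy columns at the two ends. Keep only the constraints of $K_0$ on the two heavy segments and those of $K_t$ on the middle one. Heaviness is gauge invariant, so a heavy segment of length $i$ contributes a factor at most $2^n5^{-i}$. By (11),

$$
a_L\le2^n5^{-L}+4^n\sum_{i+j<L}5^{-i-j}a^*_{L-i-j}\le e^{Cw^3}q_L\Big[1+\sum_{i,j\ge0}(2/5)^{i+j}\Big],
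$$

which proves (iv).

By (i), $a_L$ is submultiplicative. By (ii), $2^{-n}q_{L-1}$ is supermultiplicative. By (iii) and (iv) they have the same exponential rate, which we write as $-\varphi(t)$. By (9), $0\le\varphi(t)\le t$. Fekete's lemma gives

$$
2^{-n}q_{L-1}\le e^{-L\varphi(t)}\le a_L .
$$

Together with (i), (iii) and (iv), this proves (10).

The second main step is to show that $\Phi$ is nearly linear:

$$
\rho\le\frac{\Phi(t)}t\le\rho+CLwt^{1/3}\qquad\big(0<t\le(2w)^{-3}\big). \tag{12}
$$

Only the upper bound needs proof. Write $P_t$ and $\langle\cdot\rangle_t$ for $\gamma$ conditioned on $K_t$, and put $u_e=1+|J_e|$. For any set $A$ of bonds, independence of the moduli under $P_0$ gives

$$
\Big\langle \exp\sum_{e\in A}J_e^2/4\Big\rangle_t\le e^{\Phi(t)}2^{|A|/2}.
$$

By Jensen's inequality and (9),

$$
\sum_{e\in A}\langle u_e\rangle_t\le\sum_{e\in A}\langle u_e^2\rangle_t\le6|A|+8Lt. \tag{13}
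$$

Define the *slack* of a cut to be $J(B)-t$ if it is a wall, and $J(B)$ otherwise. Fix $0<\sigma\le1$. Let $\mathcal A_e$ be the event that some cut containing $e$ has slack below $\sigma$. For $e\ne f$, let $\mathcal A_{ef}$ be the event that this holds both for some cut containing $e$ but not $f$, and for some cut containing $f$ but not $e$. Then

$$
P_t(\mathcal A_e)\le\sigma\langle u_e\rangle_t,\qquad P_t(\mathcal A_{ef})\le\sigma^2\langle u_eu_f\rangle_t. \tag{14}
$$

These are variants of the isolation lemma of combinatorial optimization [12], and the second plays the role of Minami's estimate in localization theory [13].

To prove the second bound, translate $\mathcal A_{ef}\cap K_t$ by $j\sigma$ in $J_e$ and by $k\sigma$ in $J_f$, for integers $j,k\ge0$. The translates lie in $K_t$. They are disjoint, because the least slacks of the two families of cuts lie in $[j\sigma,(j+1)\sigma)$ and $[k\sigma,(k+1)\sigma)$. The Gaussian density $g$ satisfies $g(y)-g(y+\sigma)\le\sigma(1+|y|)g(y)$. Telescoping gives

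$$
g(y)\le\sigma\sum_{j\ge0}(1+|y+j\sigma|)\,g(y+j\sigma).
$$

Apply this to $J_e$ and $J_f$ and integrate over $\mathcal A_{ef}\cap K_t$. The first bound follows in the same way, using one coordinate.

Now fix $t$ as in (12), and set

$$
\epsilon=wt^{1/3}\le\tfrac12,\qquad \tau=t/\epsilon\le\tfrac14,\qquad \ell=\lceil t^{-1/3}\rceil .
$$

These satisfy $t\le\epsilon$, $w/\ell\le\epsilon$, $w^2\ell\tau\le2\epsilon$ and $w\tau^2\le t\epsilon$.

If $L\ge\ell$, choose *separating* layers, including $0$ and $L$, at spacings between $\ell$ and $2\ell$. For **P-AP**, layers $0$ and $L$ count as one separator. Let $D$ be the set of transverse bonds in the separators. A *block* $I$ is the set of bonds strictly between two consecutive separators. If $L<\ell$, let $D$ be empty and let all bonds form one block. In both cases $|D|\le2\epsilon L$ and $|I|\le2w\ell$. From (13) and the Cauchy–Schwarz inequality,

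$$
\sum_{e\in D}\langle u_e\rangle_t\le C\epsilon L,\qquad \sum_e\langle u_e^2\rangle_t\le CwL,\qquad \tau\sum_I\Big\langle\Big(\sum_{e\in I}u_e\Big)^2\Big\rangle_t\le C\epsilon L. \tag{15}
$$

Suppose a cut $B$ has no bond in the two separators bounding $I$. Those layers are then uniform, so $B\cap I$ is itself a cut, by fact (i). Consequently a minimal cut either lies in a single block, or meets $D$ and meets at most $2|B\cap D|$ blocks.

We next construct an expanding map from $K_t$ into $K_0$. For each minimal wall $W$ contained in a block $I$, choose once and for all a bond $e(W)\in W$. Let $J^W$ denote $J$ with this one coupling adjusted to make $J^W(W)=0$. Let $U_W$ be the set of couplings on $I$ for which

$$
0\le J(W)<t+\tau,\qquad J^W(B)\ge t+\tau\ \text{ for every other minimal cut }B\subset I .
$$

The second condition does not involve $J_{e(W)}$. On $U_W$ we have $J(B)\ge J^W(B)$, so $W$ is the only minimal cut in $I$ with weight below $t+\tau$. The sets $U_W$ of one block are therefore disjoint.

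Given $J\in K_t$, call a block *active* if its couplings lie in some $U_W$, and let $N$ be the number of active blocks. In each active block lower $J_{e(W)}$, by at most $t$, so that $J(W)$ is mapped affinely from $[t,t+\tau)$ onto $[0,t+\tau)$. Then add $2t$ to every coupling in $D$. Call the result $TJ$.

An active block stays in its own $U_W$, and an inactive block is unchanged. Hence $T$ is one-to-one. It is piecewise affine, with Jacobian $(1+\epsilon)^N$. Minimal cuts inside a block keep nonnegative weight, by the definition of $U_W$. Any other minimal cut $B$ loses at most $2t|B\cap D|$ in the blocks and gains that amount on $D$. Thus $T$ maps $K_t$ into $K_0$.

Changing variables in $\gamma(K_0)\ge\gamma(TK_t)$ and applying Jensen's inequality, we find

$$
\Phi(t)\ge\langle N\rangle_t\ln(1+\epsilon)-\tfrac12\big\langle|TJ|^2-|J|^2\big\rangle_t .
$$

A bond of $D$ contributes at most $2tu_e$ to $\frac12(|TJ|^2-|J|^2)$. A lowered bond contributes at most $tu_e\le(\epsilon^2+\tau^2u_e^2)/2$. By (15),

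$$
\Phi(t)\ge\epsilon(1-\epsilon)\langle N\rangle_t-Ct\epsilon L. \tag{16}
$$

It remains to count the active blocks. Let $p_I(s)$ be the $P_t$-probability that every minimal wall in $I$ has slack at least $s$. By Prékopa's theorem $p_I$ is log-concave. By (14), $h_I\equiv-p_I'(0+)$ is at most $\sum_{e\in I}\langle u_e\rangle_t$. Hence

$$
1-p_I(\tau)\ge1-e^{-\tau h_I}\ge\tau h_I-\tfrac12\tau^2\Big\langle\Big(\sum_{e\in I}u_e\Big)^2\Big\rangle_t .
$$

Suppose that $I$ contains a minimal wall $W$ with slack below $\tau$, but is inactive. Then another minimal cut $B\subset I$ has $J^W(B)<t+\tau$, and so $J(B)<2(t+\tau)\le3\tau$. Neither of $W$ and $B$ contains the other. Therefore $\mathcal A_{ef}$ occurs for some $e,f\in I$, with $\sigma=3\tau$. Summing over blocks and using (14) and (15),

$$
\langle N\rangle_t\ge\tau\sum_Ih_I-C\tau\epsilon L. \tag{17}
$$

Every minimal wall lies in a block or meets $D$. A union bound, with (14) and (15), gives

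$$
\Phi'(t+)=\lim_{s\downarrow0}\frac{P_t(X<t+s)}s\le\sum_Ih_I+C\epsilon L. \tag{18}
$$

Equations (16)–(18) yield $\Phi(t)\ge(1-\epsilon)t\Phi'(t+)-Ct\epsilon L$. Since $\Phi(t)\le Lt$ and $\epsilon\le1/2$, this implies

$$
\frac{d}{dt}\frac{\Phi(t)}t\le CLwt^{-2/3}
$$

wherever the derivative exists. By convexity, $\Phi(t)/t$ is locally Lipschitz for $t>0$ and tends to $\rho$ as $t\to0$. Integration proves (12).

We now combine the two steps. By (10), $\varphi$ is the limit of $\Phi/L$, so it is convex and vanishes at $0$. Put

$$
\lambda=\varphi'(0+),\qquad G=2/\lambda .
$$

Equation (9) gives $\lambda\le\sqrt{2/\pi}$, which is the lower bound in (2).

For the upper bound we return to the original couplings and adapt the familiar device of super-satisfied bonds [14]. Fix a spanning tree of the cross-section. Call an interior layer *rigid* if its tree bonds have $|J_e|\ge3$ and all other bonds touching it have $|J_e|\le1/w$. There are at most $2w$ such other bonds, and a layer is rigid with probability $p\ge e^{-Cw\ln2w}$. Under any of the boundary conditions, a ground state satisfies every tree bond of a rigid layer. Otherwise, resetting that layer would lower the energy by at least $6-4$.

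If two adjacent layers are rigid, the column between them is a wall of transformed weight $|\sum_e\pm J_e|$, with signs determined by the tree bonds. Let $t\le1/(2w)$. The probability that both layers are rigid and that this weight is below $t$ is at least $te^{-Cw\ln2w}$. To see this, require $|J_e|\le1/(2w^2)$ on all but one bond of the column. The last coupling may then lie anywhere in an interval of length $2t$ inside $[-1/w,1/w]$. These events are independent for the pairs of layers $(1,2),(4,5),\dots$. Hence

$$
\rho\ge\lfloor L/3\rfloor e^{-Cw\ln2w},\qquad\lambda\ge\tfrac13e^{-Cw\ln2w}, \tag{19}
$$

which completes (2).

By (12), $\Phi(t)/t\le\Phi(s)/s+CLwt^{1/3}$ for $0<s<t\le(2w)^{-3}$. Letting $L\to\infty$ and then $s\to0$ gives

$$
\lambda\le\varphi(t)/t\le\lambda+Cwt^{1/3}.
$$

Suppose $\eta\le1/2$, and choose $t_*=(w^2/L)^{3/4}$. Then $wt_*^{1/3}=w^3/(Lt_*)=\eta$, and $t_*\le(2w)^{-3}$. Equations (10) and (12) show that both $\rho/L$ and $\Phi(t_*)/(Lt_*)$ are within $C\eta$ of $\lambda$. By convexity,

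$$
\Phi(s)\ge Ls(\lambda-C\eta)\ \ (s\ge0),\qquad\Phi(s)\le Ls(\lambda+C\eta)\ \ (s\le t_*). \tag{20}
$$

Insert these bounds in $\langle X\rangle=\int_0^\infty e^{-\Phi(s)}ds$, and use $y/(1-e^{-y})\le1+y$. We obtain

$$
\lambda-C\eta\le\frac1{L\langle X\rangle}\le\lambda+C\eta+\frac1{Lt_*}.
$$

Since $1/(Lt_*)\le\eta$, this is (3). If $\eta>1/2$, both terms on the left of (3) are bounded by (9), and (3) is immediate.

For (4), let $\delta=C\eta/\lambda$ with the constant of (20). We may assume $\delta\le1/2$ and $\eta\le1/2$, since otherwise $G\eta$ is bounded below and (4) is trivial. Note that $LE_{int}/G=L\lambda X$. For $y\le L\lambda t_*$, (20) bounds the difference in (4) by $\delta ye^{-y/2}\le\delta$. For larger $y$, both terms are at most $e^{-y/2}\le2/y\le G\eta$. This proves (4).

We finish with (5), which CBM observed in their data and explained heuristically. Let $\mathcal A$ be an event depending only on the moduli of couplings other than $J_e$. We claim that

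$$
{\rm Prob}(e\text{ lies on the interface},\ \mathcal A)\le\langle X|J_e|1_{\mathcal A}\rangle\le\frac{\sqrt2}{\rho}\,{\rm Prob}(\mathcal A)^{1/2}. \tag{21}
$$

Fix the other transformed couplings. Then $y=J_e$ ranges over a half-line $[y_0,\infty)$. The bond lies on the interface for $y$ in an interval $[y_0,y_1)$, possibly empty, on which $X$ has slope one. Thus $X\ge\min(y,y_1)-y_0$. Integration by parts gives

$$
\int_{y_0}^{y_1}g(y)\,dy=\int_{y_0}^\infty[\min(y,y_1)-y_0]\,y\,g(y)\,dy,
$$

which proves the first inequality in (21). The second follows from the Cauchy–Schwarz inequality, since (9) gives $\langle X^2\rangle\le2/\rho^2$.

Suppose the interface lies between the first and last rigid layers. Then $E_{int}$ is the modulus of the difference between the ground-state energies of that segment for the two relative orientations of those layers. This number does not depend on the boundary condition.

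Otherwise, since the interface cuts no rigid layer, it contains a bond with no rigid layer on one side. Suppose the nearer endpoint of that bond is at distance $j$ from the corresponding end. Let $\mathcal A$ be the event that none of the layers at distances $2,4,\dots$ less than $j$ is rigid. Then ${\rm Prob}(\mathcal A)\le(1-p)^{j/2-1}$. There are at most $w$ bonds for each $j$. Summing (21) over bonds, ends and boundary conditions, and using (19), proves (5).

Some things have not been shown. We give no new numerical value of $\theta$. We do not prove that $G(M)$ follows a power law: (2) gives $\theta\ge-1$ but no finite upper bound. The amplitude may depend on whether the sides are periodic or free. Finally, the lengths in (6) are sufficient but are presumably far from necessary. For $d=2$ and $\theta\simeq-0.28$ they amount to $L\ge M^9$, whereas the data [3,5] suggest that $L\gg M$ is enough. The theorem therefore does not settle the conjecture of Hartmann and Young for squares.

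In summary, the interface energy of a long Gaussian Ising spin glass is asymptotically exponential with mean $G/L$, in every dimension, with the same $G$ for **P-AP**, **F-AF** and **R-AR** boundary conditions. The relative error is at most $CGw^{3/2}L^{-1/4}$ once this quantity is small. The proof assumes neither a scaling form nor any picture of the spin-glass phase.

---

[1] W. L. McMillan, Phys. Rev. B **30**, 476 (1984).

[2] A. J. Bray and M. A. Moore, J. Phys. C **17**, L463 (1984).

[3] A. C. Carter, A. J. Bray and M. A. Moore, Phys. Rev. Lett. **88**, 077201 (2002); cond-mat/0108050.

[4] A. K. Hartmann and A. P. Young, Phys. Rev. B **64**, 180404 (2001).

[5] A. K. Hartmann, A. J. Bray, A. C. Carter, M. A. Moore and A. P. Young, Phys. Rev. B **66**, 224401 (2002).

[6] H. Khoshbakht and M. Weigel, Phys. Rev. B **97**, 064410 (2018).

[7] M. Bernaschi, L. A. Fernández, I. González-Adalid Pemartín, V. Martín-Mayor, G. Parisi and F. Ricci-Tersenghi, arXiv:2601.07926.

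[8] D. L. Stein, arXiv:1406.0816, and references therein.

[9] L.-P. Arguin, C. M. Newman, D. L. Stein and J. Wehr, arXiv:1403.1208.

[10] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[11] *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423, Sec. 5.

[12] K. Mulmuley, U. V. Vazirani and V. V. Vazirani, Combinatorica **7**, 105 (1987); R. Beier and B. Vöcking, SIAM J. Comput. **35**, 855 (2006).

[13] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[14] L.-P. Arguin, M. Damron, C. M. Newman and D. L. Stein, Commun. Math. Phys. **300**, 641 (2010).
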